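\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\bo}{\bar\Omega}
\newcommand{\Tm}{T_{\max,\varepsilon}}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Nutrient taxis with superquadratic sensitivity]
{Boundedness in a doubly degenerate nutrient taxis system with superquadratic sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the doubly degenerate nutrient taxis system
\begin{equation}\tag{$\star$}
\begin{cases}
u_t=\na\cdot(uv\na u)-\chi\na\cdot(u^\alpha v\na v)+\ell uv, & x\in\Omega,\ t>0,\\
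v_t=\Delta v-uv, & x\in\Omega,\ t>0,
\end{cases}
\end{equation}
under no-flux conditions in a smoothly bounded convex domain $\Omega\subset\mathbb R^n$, with $\chi>0$ and $\ell\ge0$. The known large-data results require $\alpha\le2$. We show that quadratic growth is not the threshold for boundedness. If $n=2$ and $2<\alpha<\frac{3+\sqrt3}2$, or if $n=3$ and $2<\alpha<\frac{21}{10}$, then Lipschitz data of any size give rise to a global bounded continuous weak solution, and this solution stabilizes exponentially.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{s1}

Colonies of \emph{Bacillus subtilis} that grow on agar with little nutrient break up into branched and fractal shapes \cite{FM}. To reproduce this, Kawasaki et al.\ \cite{K} assumed that the cells stop moving where either their density $u$ or the nutrient concentration $v$ is low, and they chose the diffusivity $uv$. Leyva, M\'alaga and Plaza \cite{LMP} then added a drift up the nutrient gradient. Their model is the case $\alpha=2$ of
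\begin{equation}\label{sys}
\begin{cases}
u_t=\na\cdot(uv\na u)-\chi\na\cdot(u^\alpha v\na v)+\ell uv, & x\in\Omega,\ t>0,\\
v_t=\Delta v-uv, & x\in\Omega,\ t>0,
\end{cases}
\end{equation}
where $\Omega\subset\mathbb R^n$, $\chi>0$ and $\ell\ge0$. The exponent $\alpha$ measures how strongly a crowded population responds to the nutrient.

For $n=1$ and $\alpha=2$, global weak solutions were constructed by Winkler \cite{W21} and by Li and Winkler \cite{LW}. In the plane, Winkler \cite{W22} treated $\alpha=2$ under a smallness condition, and Li \cite{Li} allowed large data for $\alpha\in(1,\frac32)$. Winkler \cite{W24} later proved boundedness for large data when $\alpha<2$, and for small $v_0$ when $\alpha=2$. Zhang and Li \cite{ZL} removed this smallness condition for data with $\io\ln u_0>-\infty$. Uniqueness and merely nonnegative data are addressed for $\alpha=2$ in \cite{W26}.

In three dimensions, large data were handled by Li \cite{Li} for $\alpha\in(\frac76,\frac{13}9)$ and by De-Ji-Xiang-Mao, Huang and Wang \cite{DHW} for $\alpha\in(\frac32,\frac{19}{12})$. Le \cite{Le} obtained bounded solutions for $1\le\alpha<\frac52-\frac n4$ and $n\in\{3,4,5\}$. Tran and Yang \cite{TY} reached the range $0\le\alpha<2$ for $n=3$, with bounds on finite time intervals. For $n=3$, $\alpha=2$ and small $v_0$ we refer to \cite{W26} and the references given there.

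More is known about the nondegenerate relative
\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\chi\na\cdot(u\na v),\\
v_t=\Delta v-uv.
\end{cases}
\end{equation}
It has global classical solutions in the plane \cite{W12} and eventually smooth weak solutions in three dimensions \cite{TW}. Shi, Wang and Yang \cite{SWY} recently obtained global classical solutions in every dimension.

All of these results on \eqref{sys} stop at $\alpha=2$, and the structure of the system does change there. For $\alpha=2$, just as in \eqref{KS}, the cell flux vanishes on the profiles $u=ce^{\chi v}$. These are bounded because $v$ is. For $\alpha>2$ the flux vanishes on the profiles
\[
u=\big(c-(\alpha-2)\chi v\big)^{-\frac1{\alpha-2}},
\]
which become infinite at a finite nutrient level, however small $v$ may be. Tran and Yang \cite{TY} ask for the optimal condition on $\alpha$ for global solvability. The first question is whether the threshold is $\alpha=2$. We prove that it is not, both in the plane and in three dimensions. We are not aware of an earlier large-data result for \eqref{sys} with $\alpha>2$.

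\textbf{Main results.} Let $n\in\{2,3\}$. We consider
\begin{equation}\label{P}
\begin{cases}
u_t=\na\cdot(uv\na u)-\chi\na\cdot(u^\alpha v\na v)+\ell uv, & x\in\Omega,\ t>0,\\
v_t=\Delta v-uv, & x\in\Omega,\ t>0,\\
(uv\na u-\chi u^\alpha v\na v)\cdot\nu=\na v\cdot\nu=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{cases}
\end{equation}
with initial data such that
\begin{equation}\label{data}
\begin{cases}
u_0\in W^{1,\infty}(\Omega),\quad u_0\ge0,\quad u_0\not\equiv0,\\
v_0\in W^{1,\infty}(\Omega),\quad v_0>0\text{ in }\bo.
\end{cases}
\end{equation}
In particular, the initial colony may have compact support.

\begin{thm}\label{main}
Let $\Omega\subset\mathbb R^n$ be a bounded convex domain with smooth boundary, let $\chi>0$ and $\ell\ge0$, and suppose that
\begin{equation}\label{range}
n=2\ \text{ and }\ 2<\alpha<\frac{3+\sqrt3}2,
\qquad\text{or}\qquad
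n=3\ \text{ and }\ 2<\alpha<\frac{21}{10}.
\end{equation}
Then for all $(u_0,v_0)$ as in \eqref{data}, problem \eqref{P} has a global weak solution in the sense of Definition \ref{def}. It satisfies
\begin{equation}\label{reg}
\begin{cases}
0\le u\in C^0(\bo\times[0,\infty)),\\
0<v\in C^0(\bo\times[0,\infty))\cap C^{2,1}(\bo\times(0,\infty)),
\end{cases}
\end{equation}
and there is $C>0$ such that
\begin{equation}\label{bound}
\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{W^{1,\infty}(\Omega)}\le C\quad\text{for all }t>0.
\end{equation}
Moreover, there are $u_\infty\in C^0(\bo)$ and $\gamma>0$ such that
\begin{equation}\label{conv}
\|u(t)-u_\infty\|_{L^\infty(\Omega)}+\|v(t)\|_{L^\infty(\Omega)}\le Ce^{-\gamma t}\quad\text{for all }t>0.
\end{equation}
\end{thm}

We do not claim that the upper bounds in \eqref{range} are optimal. The exact threshold remains open.

Our starting point is the method of Zhang and Li \cite{ZL}, which has three steps. They pair an entropy with a gradient functional of $v$ so that the mixed terms cancel, and obtain a dissipation rate that is integrable over the whole time axis. The Sobolev inequality for $W^{1,1}(\Omega)$ then bounds $\iint u^2v$. Finally, such integrable rates serve as coefficients in Gronwall's inequality.

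For $\alpha>2$ we have to join the first two steps into a loop. The new ingredient is to work with the cell velocity $b=\chi u^{\alpha-1}v\na v-v\na u$, in terms of which
\[
(\na v)_t=\Delta\na v-\big(u+\chi u^{\alpha-1}v\big)\na v+b .
\]
Here taxis appears as an \emph{absorption} term, which gets stronger as $\alpha$ increases. A free energy bounds a weighted $L^2$ norm of $b$ by $\iint u^2v$. The absorption term and the Sobolev inequality bound $\iint u^2v$ by an arbitrarily small multiple of the same norm, up to a constant. So both are finite.

Three further tools come from the literature. The part of the free energy that involves $u$ was used for $\alpha<2$ in \cite{TY}. The functionals $\io|\na v|^q/v^{q-1}$ go back to \cite{W12,W22b,Li}. The use of a Harnack inequality for $v$ together with a change of time follows \cite{W21}.

Section \ref{section2} introduces the solution concept and the regularized problems. Section \ref{section3} closes the loop described above and derives $L^p$ bounds for $u$. Section \ref{section4} contains the $L^\infty$ bound and the proof of Theorem \ref{main}.

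\section{Preliminaries. The regularized problems}\label{section2}

The assumptions of Theorem \ref{main} are in force from now on. We write $a:=\alpha-2$. Then \eqref{range} implies
\begin{equation}\label{cond}
0<a<\tfrac12\qquad\text{and}\qquad n(1+a)(1+2a)<4+2a .
\end{equation}
For $n=2$, \eqref{cond} is equivalent to \eqref{range}. We use the customary notion of solution.

\begin{defn}\label{def}
A pair of nonnegative functions $u,v\in L^\infty_{loc}(\bo\times[0,\infty))$ is a \emph{global weak solution} of \eqref{P} if $\na u^2$ and $\na v$ belong to $L^2_{loc}(\bo\times[0,\infty);\mathbb R^n)$, and if
\begin{align}
-\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)
={}&-\frac12\int_0^\infty\!\!\io v\na u^2\cdot\na\varphi
+\chi\int_0^\infty\!\!\io u^\alpha v\na v\cdot\na\varphi\nonumber\\
&+\ell\int_0^\infty\!\!\io uv\varphi\label{w1}
\end{align}
and
\begin{equation}\label{w2}
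\int_0^\infty\!\!\io v\varphi_t+\io v_0\varphi(\cdot,0)
=\int_0^\infty\!\!\io\na v\cdot\na\varphi+\int_0^\infty\!\!\io uv\varphi
\end{equation}
hold for all $\varphi\in C_0^\infty(\bo\times[0,\infty))$.
\end{defn}

For $\ep\in(0,1)$ we approximate \eqref{P} by
\begin{equation}\label{Pe}
\begin{cases}
u_{\ep t}=\na\cdot(u_\ep v_\ep\na u_\ep)-\chi\na\cdot(u_\ep^\alpha v_\ep\na v_\ep)+\ell u_\ep v_\ep, & x\in\Omega,\ t>0,\\
v_{\ep t}=\Delta v_\ep-u_\ep v_\ep, & x\in\Omega,\ t>0,\\
\partial_\nu u_\ep=\partial_\nu v_\ep=0, & x\in\partial\Omega,\ t>0,\\
u_\ep(x,0)=u_0(x)+\ep,\quad v_\ep(x,0)=v_0(x), & x\in\Omega.
\end{cases}
\end{equation}
We need the following special case of the H\"older estimate of Porzio and Vespri \cite[Theorem 1.3 and Remark 1.4]{PV}.

\begin{lem}\label{PV}
For each $K\ge1$ there are $\theta\in(0,1)$ and $C>0$ with the following property. Let $T\le K$, and let $U\in C^0(\bo\times[0,T))$ be a positive classical solution of
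\[
U_t=\na\cdot(\mu U\na U-Uf)+g\quad\text{in }\Omega\times(0,T)
\]
with zero flux through $\partial\Omega$. Suppose that $\frac1K\le\mu\le K$, that $U,|f|,|g|\le K$, and that $\|U(0)\|_{W^{1,\infty}(\Omega)}\le K$. Then
\[
|U(x,t)-U(y,s)|\le C\big(|x-y|+|t-s|^{1/2}\big)^\theta
\quad\text{for all }x,y\in\bo\text{ and }t,s\in[0,T).
\]
\end{lem}

Local solvability follows as for $\alpha\le2$ in \cite{W21,Li}.

\begin{lem}\label{local}
For each $\ep\in(0,1)$ there are $\Tm\in(0,\infty]$ and a classical solution of \eqref{Pe} with
\[
u_\ep,v_\ep\in\bigcap_{q<\infty}C^0([0,\Tm);W^{1,q}(\Omega))\cap C^\infty(\bo\times(0,\Tm)),
\]
both components being positive in $\bo\times[0,\Tm)$. If $\Tm<\infty$, then $u_\ep$ is unbounded. With $M:=\io(u_0+1)+\ell\io v_0$ we have
\begin{equation}\label{basic}
\io u_0\le\io u_\ep(t)\le M,\qquad v_\ep\le\|v_0\|_{L^\infty(\Omega)},\qquad
\int_0^{\Tm}\!\!\io u_\ep v_\ep\le\io v_0 .
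\end{equation}
\end{lem}

\begin{proof}
The system is triangular, and it is parabolic with smooth coefficients where $u_\ep>0$ and $v_\ep>0$. Amann's theory \cite[Sections 14 and 15]{A} gives a maximal solution with the stated regularity. This solution can be continued as long as it is H\"older bounded and its values stay in a compact subset of $(0,\infty)^2$.

Suppose that $T:=\Tm<\infty$ and that $u_\ep$ is bounded. Then $v_\ep$ is bounded from above and away from zero by comparison, and $\na v_\ep$ is bounded by heat semigroup estimates. By Lemma \ref{PV}, $u_\ep$ is uniformly H\"older continuous. Schauder theory \cite{LSU} then bounds $D^2v_\ep$ on $\Omega\times(\frac T2,T)$. There the first equation gives
\[
u_{\ep t}\ge u_\ep v_\ep\Delta u_\ep+h\cdot\na u_\ep-cu_\ep
\]
with a continuous field $h$ and a constant $c$. So $u_\ep$ is bounded away from zero, and the solution extends beyond $T$. This is a contradiction.

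The estimates \eqref{basic} follow from the maximum principle and the identities $\frac d{dt}\io u_\ep=\ell\io u_\ep v_\ep$ and $\frac d{dt}\io v_\ep=-\io u_\ep v_\ep$.
\end{proof}

Until Lemma \ref{holder} we drop the index $\ep$ from $u_\ep$ and $v_\ep$, and we put
\[
z:=\ln v .
\]
All statements refer to $\ep\in(0,1)$ and to times $t,T\in(0,\Tm)$. Constants may depend on $\Omega,\alpha,\chi,\ell,u_0,v_0$ and on the parameters named in a lemma, but never on $\ep$, $t$ or $T$. We shall often use that
\begin{equation}\label{div}
\big|\na\cdot(|\na w|^k\na w)\big|\le(k+\sqrt n)|\na w|^k|D^2w|\quad\text{for }k\ge0\text{ and }w\in C^2(\bo).
\end{equation}
The next lemma collects essentially known facts (cf.\ \cite{W22b,Li}).

\begin{lem}\label{grad}
Let $q\ge2$, and put
\[
R_q:=\io|\na v|^{q-2}|D^2v|^2,\qquad \widetilde R_q:=\io v|\na z|^{q-2}|D^2z|^2 .
\]
Then
\begin{align}
\frac1q\frac d{dt}\io|\na v|^q+R_q+\io u|\na v|^q&\le-\io v|\na v|^{q-2}\na v\cdot\na u,\label{g1}\\
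\frac1q\frac d{dt}\io v|\na z|^q+\widetilde R_q+\frac1q\io uv|\na z|^q&\le-\io v|\na z|^{q-2}\na z\cdot\na u,\label{g2}
\end{align}
and there is $C(q)>0$ such that
\begin{equation}\label{g3}
\io|\na v|^{q+2}+\io|\na v|^q\le C(q)R_q,\qquad \io v|\na z|^{q+2}\le C(q)\widetilde R_q .
\end{equation}
\end{lem}

\begin{proof}
Since $\Omega$ is convex, $\partial_\nu|\na v|^2\le0$ and $\partial_\nu|\na z|^2\le0$ on $\partial\Omega$ \cite{Lions}. Testing $(\na v)_t=\Delta\na v-u\na v-v\na u$ by $|\na v|^{q-2}\na v$ gives \eqref{g1}. As $z_t=\Delta z+|\na z|^2-u$, the function $\phi:=|\na z|^q$ satisfies
\[
\phi_t-\Delta\phi-2\na z\cdot\na\phi\le-q|\na z|^{q-2}\big(|D^2z|^2+\na z\cdot\na u\big).
\]
Integrating $(v\phi)_t-\Delta(v\phi)=v(\phi_t-\Delta\phi-2\na z\cdot\na\phi)-uv\phi$ therefore gives \eqref{g2}.

By \eqref{div} and the Cauchy--Schwarz inequality,
\[
\io v|\na z|^{q+2}=-\io v\,\na\cdot(|\na z|^q\na z)
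\le(q+\sqrt n)\widetilde R_q^{1/2}\Big(\io v|\na z|^{q+2}\Big)^{1/2}.
\]
This is the second part of \eqref{g3}. Since $v$ is bounded, the identity $\io|\na v|^{q+2}=-\io v\,\na\cdot(|\na v|^q\na v)$ bounds $\io|\na v|^{q+2}$ in the same way. Finally, if $\bar v$ is the mean of $v$, then
\[
\io|\na v|^q=-\io(v-\bar v)\na\cdot(|\na v|^{q-2}\na v)
\le c\,\|v-\bar v\|_{L^q(\Omega)}R_q^{1/2}\|\na v\|_{L^q(\Omega)}^{\frac{q-2}2},
\]
and Poincar\'e's inequality completes the proof.
\end{proof}

\section{Taxis control via functional inequalities. $L^p$ bounds for $u$}\label{section3}

We introduce the cell velocity and its dissipation rate,
\begin{equation}\label{b}
b:=\chi u^{1+a}v\na v-v\na u,\qquad \D(t):=\io\frac{|b|^2}{u^av}.
\end{equation}
The first equation in \eqref{Pe} then reads $u_t=-\na\cdot(ub)+\ell uv$, with $b\cdot\nu=0$ on $\partial\Omega$. Our first estimate rests on a cancellation of mixed terms like the one in \cite[Lemma 3.2]{ZL}.

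\begin{lem}\label{energy}
There is $C>0$ such that
\[
\int_0^T\D\le C+\chi\int_0^T\!\!\io u^2v .
\]
\end{lem}

\begin{proof}
Since $u\na\big(-\frac1au^{-a}-\chi v\big)=-\frac b{u^av}$, we have
\begin{align*}
\frac d{dt}\io\Big(-\frac{u^{1-a}}{a(1-a)}-\chi uv\Big)
&=-\D-\ell\io uv\Big(\frac{u^{-a}}a+\chi v\Big)-\chi\io u(\Delta v-uv)\\
&\le-\D+\chi\io\na u\cdot\na v+\chi\io u^2v .
\end{align*}
By \eqref{g2} with $q=2$, $\frac12\frac d{dt}\io v|\na z|^2\le-\io\na u\cdot\na v$. Hence
\[
\mathcal F:=-\frac1{a(1-a)}\io u^{1-a}-\chi\io uv+\frac\chi2\io\frac{|\na v|^2}v
\]
satisfies $\mathcal F'+\D\le\chi\io u^2v$. By \eqref{basic}, $\mathcal F$ is bounded from below. Moreover, $\mathcal F(0)\le\frac\chi2\io|\na v_0|^2/v_0$. An integration in time proves the claim.
\end{proof}

The next two lemmas bound nutrient gradients linearly in terms of $\D$. The first one is effective where $v$ is small.

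\begin{lem}\label{small}
There is $C>0$ such that
\[
\io v(T)|\na z(T)|^{4-2a}+\int_0^T\!\!\io uv|\na z|^{4-2a}\le C\Big(1+\int_0^T\D\Big).
\]
\end{lem}

\begin{proof}
Let $q:=4-2a$. We insert $-v\na u=b-\chi u^{1+a}v^2\na z$ into \eqref{g2} and discard the negative term that arises. By \eqref{g3}, there is $c_1>0$ such that
\begin{align*}
\frac1q\frac d{dt}\io v|\na z|^q+c_1\io v\big(u|\na z|^q+|\na z|^{q+2}\big)
&\le\io|\na z|^{q-1}|b|\\
&\le\frac{c_1}2\io u^av|\na z|^{2q-2}+\frac{\D}{2c_1}.
\end{align*}
Our choice of $q$ ensures that
\[
u^a|\na z|^{2q-2}=\big(u|\na z|^q\big)^a\big(|\na z|^{q+2}\big)^{1-a}\le u|\na z|^q+|\na z|^{q+2}.
\]
So the last integral is absorbed, and we integrate in time.
\end{proof}

The second one uses the absorption caused by taxis. We substitute \eqref{b} for only a part of $\na u$, and we integrate the rest by parts.

\begin{lem}\label{large}
There is $C>0$ such that
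\[
\int_0^T\!\!\io u^{1+a}v\,\min\big\{u,|\na v|^{2+2a}\big\}|\na v|^2\le C\Big(1+\int_0^T\D\Big).
\]
\end{lem}

\begin{proof}
Let $q:=4+2a$ and $\rho:=|\na v|^{q-2}$. For a constant $K\ge1$ to be fixed below, put
\[
\Lambda:=\min\Big\{u,\frac\rho K\Big\},\qquad B:=\io\Lambda u^{1+a}v|\na v|^2 .
\]
We split the right-hand side of \eqref{g1} according to $\rho=K\Lambda+(\rho-Ku)_+$. For the first part, \eqref{b}, Young's inequality and $\Lambda\le u$ give
\begin{equation}\label{l1}
-K\io\Lambda v\na u\cdot\na v=K\io\Lambda b\cdot\na v-K\chi B\le-\frac{K\chi}2B+\frac K{2\chi}\D .
\end{equation}
For the second part, let $\Xi:=\int_0^u(\rho-Ks)_+\,ds$. Then $\Xi\in C^1(\bo)$ at each fixed time, and
\[
0\le\Xi\le\rho\Lambda,\qquad \na\Xi=(\rho-Ku)_+\na u+\Lambda\na\rho .
\]
Since $|\na v\cdot\na\rho|\le(q-2)\rho|D^2v|$, an integration by parts yields
\begin{align}
-\io(\rho-Ku)_+v\na u\cdot\na v
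&=\io\Xi\big(|\na v|^2+v\Delta v\big)+\io\Lambda v\na v\cdot\na\rho\nonumber\\
&\le\io u|\na v|^q+(q-2+\sqrt n)\io v\Lambda\rho|D^2v|\nonumber\\
&\le\io u|\na v|^q+\frac12R_q+c_1\io v^2\Lambda^2\rho,\label{l2}
\end{align}
where $c_1$ does not depend on $K$.

Let $\delta>0$. Where $\Lambda\le\delta|\na v|^2$, we have $\Lambda^2\rho\le\delta^2|\na v|^{q+2}$. Elsewhere $|\na v|^{2a}\le\delta^{-a}\Lambda^a$, so that $\Lambda^2\rho\le\delta^{-a}\Lambda u^{1+a}|\na v|^2$. By \eqref{basic} and \eqref{g3}, there is thus $c_2>0$, independent of $K$ and $\delta$, such that
\begin{equation}\label{l3}
c_1\io v^2\Lambda^2\rho\le c_2\delta^2R_q+c_2\delta^{-a}B .
\end{equation}
We choose $\delta$ with $c_2\delta^2=\frac12$, and then $K\ge1$ with $c_2\delta^{-a}\le\frac{K\chi}4$. Now \eqref{g1} and \eqref{l1}--\eqref{l3} give
\[
\frac1q\frac d{dt}\io|\na v|^q+\frac{K\chi}4B\le\frac K{2\chi}\D .
\]
As $K\Lambda\ge\min\{u,\rho\}$, the claim follows by integration.
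\end{proof}

The following inequality extends \cite[Lemma 3.4]{ZL}. It applies in both dimensions, it has a small constant, and it lets us measure different parts of a gradient with different exponents.

\begin{lem}\label{sob}
Let $\sigma>1$, $s\ge1$, $K>0$ and $\eta>0$. For $i=1,\dots,N$, let $m_i\ge2$ and $\theta_i<\frac{sm_i}n$. Then there is $C>0$ with the following property. If $\varphi,\psi\in C^1(\bo)$ are positive with $\io\varphi^s\le K$, and if nonnegative $g_1,\dots,g_N\in L^\infty(\Omega)$ satisfy
\[
|\na\ln\varphi|+|\na\ln\psi|\le g_1+\dots+g_N,
\]
then
\[
\io\varphi^\sigma\psi\le\eta\sum_{i=1}^N\io\varphi^{\sigma-\theta_i}\psi g_i^{m_i}+C\io\varphi\psi .
\]
\end{lem}

\begin{proof}
Put $g_0:=1$, $m_0:=2$, $\theta_0:=0$ and $\kappa:=\frac{n-1}n\in[\frac12,1)$. Write
\[
Y_i:=\io\varphi^{\sigma-\theta_i}\psi g_i^{m_i},\qquad Y:=Y_0+\dots+Y_N,
\]
so that $Y_0=\io\varphi^\sigma\psi$. For $k\ge1$ let $E:=\{\varphi>k\}$ and $w:=(\varphi^{\sigma\kappa}-k^{\sigma\kappa})_+\psi^\kappa$. Then
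\[
(\varphi^\sigma\psi)^\kappa\le w+(k^{\sigma-1}\varphi\psi)^\kappa,\qquad
w+|\na w|\le\sigma\mathbf 1_E\,(\varphi^\sigma\psi)^\kappa\sum_{i=0}^Ng_i .
\]
The embedding $W^{1,1}(\Omega)\hookrightarrow L^{1/\kappa}(\Omega)$ therefore gives
\[
Y_0^\kappa\le c_1\sum_{i=0}^N\int_E(\varphi^\sigma\psi)^\kappa g_i+\Big(k^{\sigma-1}\io\varphi\psi\Big)^\kappa .
\]
The numbers $\kappa-\frac1{m_i}$, $\frac1{m_i}$ and $\frac1n$ are nonnegative and add up to $1$. By H\"older's inequality,
\[
\int_E(\varphi^\sigma\psi)^\kappa g_i
\le Y_0^{\kappa-\frac1{m_i}}Y_i^{\frac1{m_i}}\Big(\int_E\varphi^{\frac{n\theta_i}{m_i}}\Big)^{\frac1n}
\le\Big(Kk^{\frac{n\theta_i}{m_i}-s}\Big)^{\frac1n}Y^\kappa .
\]
All the powers of $k$ here are negative. Hence $Y_0\le\delta_kY+2k^{\sigma-1}\io\varphi\psi$, where $\delta_k$ does not depend on the functions involved and tends to $0$ as $k\to\infty$. It remains to take $k$ large.
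\end{proof}

We can now close the loop. This is the main step of the paper.

\begin{lem}\label{loop}
There is $C>0$ such that
\begin{equation}\label{key}
\int_0^{\Tm}\D+\int_0^{\Tm}\!\!\io u^2v\le C
\qquad\text{and}\qquad
\io v(t)|\na z(t)|^{4-2a}\le C .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{b}, $|\na\ln u|\le\frac{|b|}{uv}+\chi u^a|\na v|$. Let $A:=\{|\na v|^{2+2a}\le u\}$. We apply Lemma \ref{sob} with $\varphi=u$, $\psi=v$, $\sigma=2$, $s=1$, $K=M$ and
\[
\begin{array}{lll}
g_1=\dfrac{|b|}{uv}, & m_1=2, & \theta_1=a,\\[2mm]
g_2=|\na z|, & m_2=4-2a, & \theta_2=1,\\[1mm]
g_3=\chi u^a|\na v|\mathbf 1_A, & m_3=4+2a, & \theta_3=(1+a)(1+2a),\\[1mm]
g_4=\chi u^a|\na v|\mathbf 1_{\Omega\setminus A},\qquad & m_4=2, & \theta_4=a .
\end{array}
\]
The conditions $\theta_i<m_i/n$ all follow from \eqref{cond}. Since $2-\theta_3+am_3=1+a$, the four integrals in that lemma are
\[
\D,\qquad \io uv|\na z|^{4-2a},\qquad
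\chi^{4+2a}\int_Au^{1+a}v|\na v|^{4+2a},\qquad
\chi^2\int_{\Omega\setminus A}u^{2+a}v|\na v|^2 .
\]
The second is controlled by Lemma \ref{small}, and the last two by Lemma \ref{large}. Together with \eqref{basic}, this gives $c_1>0$ such that for every $\eta>0$,
\[
\int_0^T\!\!\io u^2v\le c_1\eta\Big(1+\int_0^T\D\Big)+C(\eta).
\]
We take $\eta=\frac1{2c_1\chi}$ and use Lemma \ref{energy}. As $\int_0^T\!\io u^2v$ is finite for $T<\Tm$, it can be absorbed, and we obtain the first part of \eqref{key}. The second part follows from Lemma \ref{small}.
\end{proof}

Now that $\D$ is integrable, it can serve as a Gronwall coefficient.

\begin{lem}\label{Lq}
Define $q_*\in(2,\infty)$ by $\frac1{q_*}=\frac12-\frac1{n(1+a)}$. Then $a+\frac1{q_*}<\frac1n$, and there is $C>0$ such that $\|\na v(t)\|_{L^{q_*}(\Omega)}\le C$.
\end{lem}

\begin{proof}
The inequality $a+\frac1{q_*}<\frac1n$ is a rearrangement of the second condition in \eqref{cond}. Write $q=q_*$ and
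\[
Y:=\io|\na v|^q,\qquad B:=\io u^{1+a}v|\na v|^q .
\]
By \eqref{g1} and \eqref{b},
\[
\frac1qY'+R_q+\chi B\le\io|\na v|^{q-1}|b|\le\D^{1/2}\Big(\io u^av|\na v|^{2q-2}\Big)^{1/2}.
\]
Let $\theta:=\frac a{1+a}$. The definition of $q$ gives $\frac{2q-2-\theta q}{1-\theta}=q+(1+a)(q-2)=q(1+\frac2n)$. So H\"older's inequality and \eqref{basic} yield
\[
\io u^av|\na v|^{2q-2}\le c_1B^\theta\Big(\io|\na v|^{q(1+\frac2n)}\Big)^{1-\theta}.
\]
We apply the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\io|f|^{2+\frac4n}\le c\,\|f\|_{W^{1,2}(\Omega)}^2\|f\|_{L^2(\Omega)}^{4/n}
\end{equation}
to $f=|\na v|^{q/2}$. By \eqref{g3} we have $\|f\|_{W^{1,2}(\Omega)}^2\le c_2R_q$. Young's inequality now gives
\[
\frac1qY'+R_q+\chi B\le c_3\D^{1/2}\big(B^\theta R_q^{1-\theta}\big)^{1/2}Y^{\frac{1-\theta}n}
\le R_q+\chi B+c_4\D\,Y^{\frac{2(1-\theta)}n}.
\]
Thus $Y'\le qc_4\D\,(1+Y)$, and \eqref{key} together with Gronwall's inequality bounds $Y$.
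\end{proof}

To pass to $L^p$ norms of $u$, we write for $p>1$
\[
D_p:=\io u^{p-1}v|\na u|^2,\qquad Z_p:=\io uv|\na z|^{2p+2}.
\]
The first quantity controls the second after integration in time.

\begin{lem}\label{DZ}
For each $p>1$ there is $C(p)>0$ such that
\[
\frac d{dt}\io v|\na z|^{2p+2}+\frac12Z_p\le C(p)D_p .
\]
\end{lem}

\begin{proof}
Let $q:=2p+2$ and $F:=v|\na z|^{q-2}\na z$. For $\delta>0$ put $\Lambda:=\min\{u,\delta|\na z|^2\}$ and $E:=\{u>\delta|\na z|^2\}$. Then $\na u=\na\Lambda+\mathbf 1_E(\na u-\delta\na|\na z|^2)$ almost everywhere. So the right-hand side of \eqref{g2} equals
\[
\io\Lambda\na\cdot F+\delta\int_EF\cdot\na|\na z|^2-\int_EF\cdot\na u .
\]
By \eqref{div} and \eqref{g3}, the sum of the first two terms is at most
\[
\delta\io v|\na z|^{q+2}+\delta(q+\sqrt n)\io v|\na z|^q|D^2z|\le c_1\delta\widetilde R_q .
\]
We fix $\delta=1/c_1$. On $E$ we have $|\na z|^{2p}\le\delta^{-p}u^p$, so the third term is at most
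\[
\frac1{2q}Z_p+\frac q2\int_E\frac vu|\na z|^{2p}|\na u|^2\le\frac1{2q}Z_p+\frac q2\delta^{-p}D_p .
\]
Inserting these bounds into \eqref{g2} proves the lemma.
\end{proof}

The next lemma estimates the taxis term in the $L^p$ balance. We fix a number $\lambda$ with
\begin{equation}\label{lam}
1-\frac2n<\lambda\le\frac12\qquad\text{and}\qquad \beta:=a+\frac\lambda2<\frac{4-2a}n-1 .
\end{equation}
For $n=2$ the last condition reads $\lambda<2-4a$, and for $n=3$ it reads $\lambda<\frac{2-10a}3$. So \eqref{range} allows such a choice. This is the only place where $a<\frac1{10}$ is needed for $n=3$.

\begin{lem}\label{taxis}
Let $s\ge1$ and $p>1$ satisfy
\begin{equation}\label{ps}
1-\frac\lambda p<\frac{2s}n,
\end{equation}
and suppose that $\io u^s(t)\le K$ for all $t$ and $\ep$. Then for each $\eta>0$ there is $C>0$ such that
\[
\io u^{p+1+2a}v|\na v|^2+\io u^pv\le\eta(D_p+Z_p)+C\io uv .
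\]
\end{lem}

\begin{proof}
We put
\[
f:=u^{\frac{p+1}2}v^{\frac12}\min\{1,u^av\},\qquad
J:=\io f^2\big(|\na z|^2+u^{2a}|\na v|^2\big).
\]
The function $u^{p+1+2a}v|\na v|^2$ equals $f^2|\na z|^2$ where $u^av\le1$, and it equals $f^2u^{2a}|\na v|^2$ elsewhere. Its integral is therefore at most $J$. Also $|\na f|\le c_1f(|\na\ln u|+|\na z|)$ almost everywhere, whence
\begin{equation}\label{t1}
\io|\na f|^2\le2c_1^2(D_p+J).
\end{equation}
Where $u^\beta v<1$, we have $f^2\le u^{p+1}v(u^av)^2\le u^{p+1-\lambda}v$. Thus
\begin{equation}\label{t2}
J\le\io f^2W+\io u^{p+1-\lambda}v|\na z|^2,\qquad
W:=|\na z|^2\mathbf 1_{\{u^\beta v\ge1\}}+u^{2a}|\na v|^2 .
\end{equation}

We claim that $W$ is bounded in $L^r(\Omega)$ for some $r>\frac n2$. With $q:=4-2a$, the first summand of $W$ is at most $u^{2\beta/q}(v|\na z|^q)^{2/q}$. By \eqref{basic} and \eqref{key}, this is bounded in $L^{r_1}(\Omega)$ for $\frac1{r_1}=\frac{2(\beta+1)}q$. By \eqref{basic} and Lemma \ref{Lq}, the second summand is bounded in $L^{r_2}(\Omega)$ for $\frac1{r_2}=2a+\frac2{q_*}$. Both exponents exceed $\frac n2$, by \eqref{lam} and Lemma \ref{Lq}. This proves the claim.

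Since $r>\frac n2$, the embedding $W^{1,2}(\Omega)\hookrightarrow L^{2r/(r-1)}(\Omega)$ is compact. H\"older's inequality, Ehrling's lemma and \eqref{t1} give, for each $\delta\in(0,\frac12)$,
\[
\io f^2W\le\delta(D_p+J)+C(\delta)\io u^{p+1}v .
\]
Next, let $\sigma:=1+(p+1)(1-\frac\lambda p)$. Then $\sigma>p+1$, because $\lambda\le\frac12<\frac p{p+1}$. By Young's inequality,
\[
\io u^{p+1-\lambda}v|\na z|^2\le\delta Z_p+C(\delta)\io u^\sigma v .
\]
Since $u^p+u^{p+1}\le2(u+u^\sigma)$, we infer from \eqref{t2} that
\begin{equation}\label{t3}
J+\io u^pv\le2\delta(D_p+Z_p)+C(\delta)\io(u^\sigma+u)v .
\end{equation}
Finally, we use Lemma \ref{sob} with $\varphi=u$, $\psi=v$ and
\[
\begin{array}{lll}
g_1=|\na\ln u|,\qquad & m_1=2, & \theta_1=\sigma-p-1=1-\lambda-\frac\lambda p,\\[1mm]
g_2=|\na z|, & m_2=2p+2,\qquad & \theta_2=\sigma-1=(p+1)\big(1-\frac\lambda p\big).
\end{array}
\]
This choice is admissible by \eqref{ps}. It bounds $\io u^\sigma v$ by an arbitrarily small multiple of $D_p+Z_p$ plus a multiple of $\io uv$. In view of \eqref{t3}, the proof is complete.
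\end{proof}

Finitely many applications of this lemma yield every $L^p$ bound.

\begin{lem}\label{Lp}
For each $p>1$ there is $C(p)>0$ such that
\begin{equation}\label{Lpb}
\io u^p(t)\le C(p)\qquad\text{and}\qquad\int_0^{\Tm}\!\!\io u^{p-1}v|\na u|^2\le C(p).
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $s$ and $p$ are as in Lemma \ref{taxis}. Testing the first equation in \eqref{Pe} by $u^{p-1}$ and using Young's inequality, we get
\[
\frac1p\frac d{dt}\io u^p+\frac{p-1}2D_p\le\frac{(p-1)\chi^2}2\io u^{p+1+2a}v|\na v|^2+\ell\io u^pv .
\]
We add a small multiple of the inequality in Lemma \ref{DZ}, and then apply Lemma \ref{taxis} with small $\eta$. This gives $c_1,c_2,c_3>0$ such that
\[
\frac d{dt}\Big\{\frac1p\io u^p+c_1\io v|\na z|^{2p+2}\Big\}+c_2D_p\le c_3\io uv .
\]
By \eqref{data} and \eqref{basic}, \eqref{Lpb} holds for this $p$.

If $s\ge\frac n2$, then \eqref{ps} holds for all $p>1$. For $n=2$ we may thus take $s=1$. For $n=3$ we fix $\kappa\in(1,3\lambda)$. Since $s(3-2s)\le1$ for $s\ge1$, the exponent $p=\kappa s$ satisfies $p(1-\frac{2s}3)\le\frac\kappa3<\lambda$, which is \eqref{ps}. Starting from $s=1$, we reach some $s\ge\frac32$ after finitely many steps.
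\end{proof}

\section{Global existence of bounded weak solutions}\label{section4}

The $L^p$ bounds imply that $v$ is comparable to its mean value
\[
L(t):=\frac1{|\Omega|}\io v(t).
\]
After a change of time, this removes the degeneracy in $v$.

\begin{lem}\label{harnack}
There are $C\ge1$ and $\gamma_0>0$ such that
\begin{equation}\label{H}
\|\na v(t)\|_{L^\infty(\Omega)}\le C,\qquad \frac{L(t)}C\le v(\cdot,t)\le CL(t),\qquad L(t)\le Ce^{-\gamma_0t}.
\end{equation}
\end{lem}

\begin{proof}
Let $(e^{t\Delta})_{t\ge0}$ be the Neumann heat semigroup, and fix $p>n$. By Lemma \ref{Lp}, $v-uv$ is bounded in $L^p(\Omega)$. The first bound follows from the formula
\[
v(t)=e^{t(\Delta-1)}v_0+\int_0^te^{(t-s)(\Delta-1)}(v-uv)(s)\,ds
\]
and the $L^p$--$L^\infty$ gradient estimate for this semigroup \cite[Lemma 1.3]{W10}.

Put $\Theta(t):=\max v(t)/\min v(t)$. We have $z_t\ge\Delta z-u$ and $v_t\le\Delta v$. By Lemma \ref{Lp} there is thus $c_1>0$ such that
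\[
z(t)\ge e^{(t-t_0)\Delta}z(t_0)-c_1,\qquad v(t)\le e^{(t-t_0)\Delta}v(t_0)
\qquad\text{if }0\le t_0\le t\le t_0+1 .
\]
In particular, $\Theta(t)\le e^{c_1}\Theta(t_0)$ for such times.

The heat kernel at time $1$ takes values in some interval $[1/c_2,c_2]$. Suppose that $t_0+1<\Tm$, write $\Theta=\Theta(t_0)$, and let $E:=\{v(t_0)\ge\Theta^{-1/2}\max v(t_0)\}$. Then
\begin{align*}
\min z(t_0+1)&\ge\min z(t_0)+\frac{|E|}{2c_2}\ln\Theta-c_1,\\
\max v(t_0+1)&\le\max v(t_0)\cdot\min\big\{1,c_2|E|+\Theta^{-1/2}\big\}.
\end{align*}
Consequently
\[
\frac{\Theta(t_0+1)}{\Theta}\le e^{c_1}\,\Theta^{-\frac{|E|}{2c_2}}\min\big\{1,c_2|E|+\Theta^{-1/2}\big\}.
\]
We distinguish whether or not $c_2|E|\le\frac12e^{-c_1}$. In either case, the right-hand side is at most $1$ as soon as $\Theta$ exceeds a constant $\Theta_*=\Theta_*(c_1,c_2)$. By induction over integer times,
\[
\Theta(t)\le c_3:=e^{c_1}\max\{\Theta(0),e^{c_1}\Theta_*\}.
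\]
This proves the second claim. The third follows from $|\Omega|L'=-\io uv\le-\frac L{c_3}\io u_0$.
\end{proof}

A De Giorgi argument with respect to the finite measure $L(t)\,dx\,dt$ now bounds $u$.

\begin{lem}\label{Linf}
There is $C>0$ such that $\|u(t)\|_{L^\infty(\Omega)}\le C$. In particular, $\Tm=\infty$ for all $\ep\in(0,1)$.
\end{lem}

\begin{proof}
For $k\ge k_0:=\|u_0\|_{L^\infty(\Omega)}+1$, let
\[
w_k:=(u-k)_+,\qquad m(k):=\int_0^TL(t)\,|\{u(t)>k\}|\,dt .
\]
Then $w_k(0)=0$, and $m(k_0)$ is bounded by \eqref{H}. We test the first equation in \eqref{Pe} by $w_k$. Using \eqref{H}, Young's inequality and $k\ge1$, we find that
\[
\frac d{dt}\io w_k^2+c_1L\io|\na w_k|^2\le c_2L\int_{\{u>k\}}u^{2\alpha}.
\]
By Lemma \ref{Lp} and \eqref{H}, $\int_0^TL\io u^{2\alpha(n+2)}$ is bounded. H\"older's inequality and the integrability of $L$ thus give
\[
\sup_{(0,T)}\io w_k^2+\int_0^TL\|w_k\|_{W^{1,2}(\Omega)}^2\le c_3m(k)^{\frac{n+1}{n+2}}.
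\]
By \eqref{GN}, it follows for $h>k\ge k_0$ that
\[
(h-k)^{2+\frac4n}m(h)\le\int_0^TL\io w_k^{2+\frac4n}\le c_4m(k)^{1+\frac1n}.
\]
The exponent on the right exceeds $1$. So Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS} gives $m(k_0+d)=0$, with $d$ depending only on $n$, $c_4$ and the bound for $m(k_0)$. Hence $u\le k_0+d$. The last assertion follows from Lemma \ref{local}.
\end{proof}

We restore the index $\ep$ and collect the estimates needed for compactness.

\begin{lem}\label{holder}
There are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{Hu}
|u_\ep(x,t)-u_\ep(y,s)|\le C\Big(|x-y|+|e^{-\gamma_0t}-e^{-\gamma_0s}|^{1/2}\Big)^\theta
\end{equation}
for all $x,y\in\bo$, $t,s\ge0$ and $\ep\in(0,1)$. Moreover,
\begin{equation}\label{low}
v_\ep(x,t)\ge e^{-Ct}\min v_0 .
\end{equation}
For $0<t_0<T<\infty$ there is $\vartheta\in(0,1)$ such that $(v_\ep)_{\ep\in(0,1)}$ is bounded in $C^{\vartheta,\frac\vartheta2}(\bo\times[0,T])$ and in $C^{2+\vartheta,1+\frac\vartheta2}(\bo\times[t_0,T])$.
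\end{lem}

\begin{proof}
Let $L_\ep$ be the mean of $v_\ep$, and put $\tau:=\int_0^tL_\ep$. By \eqref{H}, $\tau$ ranges over an interval whose length is bounded independently of $\ep$. The function $U(x,\tau):=u_\ep(x,t)$ solves the problem in Lemma \ref{PV} with
\[
\mu=\frac{v_\ep}{L_\ep},\qquad f=\chi\mu u_\ep^{1+a}\na v_\ep,\qquad g=\ell\mu u_\ep .
\]
By Lemmas \ref{harnack} and \ref{Linf}, the hypotheses of Lemma \ref{PV} hold uniformly in $\ep$. Since $|\tau(t)-\tau(s)|\le c|e^{-\gamma_0t}-e^{-\gamma_0s}|$, we obtain \eqref{Hu}.

The bound \eqref{low} follows from Lemma \ref{Linf} by comparison. The remaining claims follow from the H\"older and Schauder estimates for the second equation \cite{LSU}, using \eqref{Hu} and a cut-off in time.
\end{proof}

It remains to pass to the limit.

\begin{lem}\label{limit}
There are a sequence $\ep_j\searrow0$ and functions $u,v$ as in \eqref{reg} such that, as $\ep=\ep_j\searrow0$,
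\begin{align*}
u_\ep&\to u&&\text{in }C^0_{loc}(\bo\times[0,\infty)),\\
v_\ep&\to v&&\text{in }C^0_{loc}(\bo\times[0,\infty))\text{ and in }C^{2,1}_{loc}(\bo\times(0,\infty)),\\
\na v_\ep&\overset{\star}{\rightharpoonup}\na v&&\text{in }L^\infty(\Omega\times(0,\infty)),\\
\na u_\ep^2&\rightharpoonup\na u^2&&\text{in }L^2_{loc}(\bo\times[0,\infty)).
\end{align*}
The pair $(u,v)$ is a global weak solution of \eqref{P}.
\end{lem}

\begin{proof}
The first three limits follow from Lemmas \ref{harnack}--\ref{holder}, the Arzel\`a--Ascoli theorem and a diagonal argument. By \eqref{low}, $v$ is positive. By \eqref{low} and \eqref{Lpb} with $p=3$, the functions $\na u_\ep^2$ are bounded in $L^2(\Omega\times(0,T))$ for each $T>0$. This gives the fourth limit.

The approximate solutions satisfy \eqref{w1} and \eqref{w2} with $u_0+\ep$ in place of $u_0$. In each integrand at most one factor converges only weakly, and the others converge uniformly on the support of $\varphi$. So both identities hold for $(u,v)$.
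\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $(u,v)$ be the solution from Lemma \ref{limit}. The bound \eqref{bound} and the exponential decay of $v$ are inherited from Lemmas \ref{harnack} and \ref{Linf}. By \eqref{Hu},
\[
\|u(t)-u(s)\|_{L^\infty(\Omega)}\le Ce^{-\theta\gamma_0t/2}\quad\text{for }s>t>0 .
\]
Hence $u(t)$ converges uniformly to some $u_\infty\in C^0(\bo)$, and \eqref{conv} holds with $\gamma=\theta\gamma_0/2$.
\end{proof}

\end{document}
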